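\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Krel}{\mathrm{K}_{\mathrm{rel}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On the cardinalities of the algebraic K-groups of Morava K-theory}
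\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Angelini-Knoll and Bay{\i}nd{\i}r on the integral algebraic K-theory of ring spectra with polynomial homotopy. Even vanishing over algebraically closed fields is read off from one map of filtered modules, with no condition on the even degree of the generator. For connective Morava K-theory over a finite field, we study the cokernel of the same map by cellular obstruction theory. This replaces the motivic filtration, the computation of syntomic cohomology and the Bockstein spectral sequences of the original proof. It also shows that the first nonzero K-group of $k(n)$ in positive even degree has order $p$.
\end{abstract}

\maketitle

\section{Introduction}

The Morava K-theories play the role of prime fields in stable homotopy theory, so one would like an analogue for them of Quillen's computation of the K-theory of finite fields \cite{Qui72}. With finite coefficients, Ausoni and Rognes treated height one \cite{AR12}, and Angelini-Knoll, Hahn and Wilson computed the mod $(p,v_1,\dots,v_{n+1})$ syntomic cohomology of $k(n)$ at every height \cite{AKHW24}.

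The first integral results are due to Angelini-Knoll and Bay{\i}nd{\i}r \cite{AKB26}. They prove an even vanishing theorem over algebraically closed fields, and over finite fields they find the orders of the K-groups of $k(n)$ outside two residue classes modulo $2p-2$. In this work, we give simpler proofs of both theorems.

\subsection{Results and methods}

For a connective $\bE_1$-ring $A$, let $\Krel(A)$ be the fiber of $\K(A)\to\K(\pi_0A)$. Let $\bS_{W(\F)}$ be the spherical Witt vectors of a perfect field $\F$ of characteristic $p$.

\begin{thmx}[Even vanishing]\label{thmA}
Let $\F$ be algebraically closed, let $A_0$ be an $\bE_1$-ring with $\pi_*A_0=\F_p[x]$ and $|x|=2m>0$, and put $A=\bS_{W(\F)}\otimes A_0$. Then $\pi_{2r}\Krel(A)=0$ for all $r$. The group $\pi_{2r+1}\Krel(A)$ is zero for $r<m$. For $r\ge m$ it has the cardinality of $\F$ and is killed by a power of $p$.
\end{thmx}

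\begin{thmx}[Ratio of orders]\label{thmB}
Let $A$ be an $\bE_1$-ring with $\pi_*A=\F_q[x]$ and $|x|=2m>0$. Then the groups $\pi_s\Krel(A)$ are finite $p$-groups, and $|\pi_{2r+1}\Krel(A)|=q^{\lfloor r/m\rfloor}\,|\pi_{2r}\Krel(A)|$ for $r\geq0$.
\end{thmx}

Both results are proved in \cite{AKB26} for $p\nmid m$. It is anticipated there that forthcoming work of Bay{\i}nd{\i}r, Land, Speirs and Tamme will remove this hypothesis. We keep three ideas from \cite{AKB26}: filter $\THH$ by the Whitehead tower, show that relative $\TC^-$ and $\TP$ are odd, and use that the Frobenius is onto a suitable quotient. Related filtrations go back to Brun \cite{Bru01} and Angeltveit \cite{Ang15}, and our treatment of the graded pieces follows \cite{HM97,Spe20,BM22}.

The simplification comes from passing to homotopy groups before truncating, and then comparing lengths of modules. We need neither the orbit filtration and its partial variant, nor root adjunction, nor base change for $\TC^-$ and $\TP$, nor the K-theory of the formal algebra $\F[x]$. The two proofs are complete at the end of Section~\ref{sec:card}.

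Now let $k(n)$ be the connective cover of any $\bE_1$-form of $K(n)$, where $n\ge1$.

\begin{thmx}[Connective Morava K-theory]\label{thmC}
Let $A=\bS_{W(\F_q)}\otimes k(n)$ and $D=p^{n+1}-1$. Then $\K_0(A)=\Z$ and $|\K_1(A)|=q-1$. For $r>0$, the group $\K_{2r}(A)$ is a finite $p$-group and
\[|\K_{2r+1}(A)|=q^{\lfloor r/(p^n-1)\rfloor}\,(q^{r+1}-1)\,|\K_{2r}(A)|.\]
Moreover, for $r>0$:
\begin{enumerate}
\item $\K_{2r}(A)=0$ if $p-1\nmid r$, and also if $r<2D$ and $r\neq D$.
\item $\K_{2D}(A)\cong\Z/p$.
\item $\K_{4D}(A)\cong\Z/p$ if $p$ is odd, and $\K_{4D}(A)$ is $\Z/2$ or $\Z/4$ if $p=2$.
\end{enumerate}
\end{thmx}

This contains the cardinality theorem of \cite{AKB26}, in which the groups in (2) and (3) are nonzero cyclic groups of undetermined order. The proof there starts from the motivic filtration \cite{HRW22} and the syntomic computation of \cite{AKHW24}, and runs a sequence of Bockstein spectral sequences. We use none of these. From \cite{AKHW24} we take only two preliminary facts, namely an $\MU$-algebra structure on $k(n)$ and the groups $\THH_*(k(n);\F_p)$.

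Instead, we observe that the homotopy groups of any odd spectrum carry operators $v_i$, an elementary counterpart of those on the even filtration of \cite{HRW22}. Under these operators the even K-groups are generated in degree $2D$. The reason is that $\can$ vanishes in high degrees and $\varphi$ vanishes on multiples of the Euler class, in a suitable quotient. This pattern is familiar from \cite{AR02,HRW22}; here it follows from a count of weights. The groups in (2) and (3) correspond to the classes $\partial\lambda_{n+1}$ and $\partial\lambda_{n+1}v_{n+1}$ of \cite{AKB26}. See \cite{KS24} for the analogous picture for $\Z/p^n$.

\subsection{Notation and conventions}

We write $\T$ for the circle group, $W=W(\F)$, and $H_*$ for mod $p$ homology. A spectrum is \emph{odd} if its even homotopy groups vanish. A map to a spectrum $Z$ extends over a cell of dimension $d$ whenever $\pi_{d-1}Z=0$. In particular, maps to odd spectra extend over odd-dimensional cells.

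Let $\C$ be the standard representation of $\T$, and let $e$ denote any map induced by $S^0\to S^{\C}$. It is an equivalence on Tate constructions. For a $\T$-spectrum $X$ there is a fiber sequence
\begin{equation}\label{eq:gysin}
(S^{-\C}\otimes X)^{h\T}\xrightarrow{\ e\ }X^{h\T}\longrightarrow X.
\end{equation}
Its boundary map, followed by the forgetful map, is the Connes operator $\sigma\colon X\to\Sigma^{-1}X$.

We use the following standard results.
\begin{enumerate}
\item[(I1)] If $A$ is connective and $\pi_0A=\F$, then $\Krel(A)$ is the fiber of $\varphi-\can\colon X^{h\T}\to X^{t\T}$, where $X$ is the fiber of $\THH(A)\to\THH(\F)$ \cite{DGM13,NS18}. Here $\varphi=\varphi_p^{h\T}$, and $(X^{tC_p})^{h\T}=X^{t\T}$ for any bounded below $p$-complete $X$.
\item[(I2)] For a filtered $\bE_1$-ring $A^\bullet$, the filtered spectrum $T^\bullet=\THH(A^\bullet)$ has compatible Frobenius maps $T^w\to(T^{pw})^{tC_p}$. Its associated graded is $\THH(\gr A^\bullet)$ with the graded Frobenius \cite[Appendix~A]{AMMN22}; see also \cite{AKS18}.
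\item[(I3)] The ring $\THH(\F)$ is an equivariant algebra over $\Z$ with trivial action, $\THH_*(\F)=\F[\mu]$, and $\TC^-_*(\F)=W[\mu,t]/(\mu t-p)$, where $t$ is the Euler class. The map $\varphi_p\colon\THH(\F)\to\THH(\F)^{tC_p}$ is a connective cover. In positive even degrees, $\varphi\colon\TC^-_*(\F)\to\TP_*(\F)$ is bijective. See \cite[\S IV.4]{NS18} and \cite[\S6]{BMS19}.
\item[(I4)] The $p$-completion of $\THH(\bS_W)$ is $\bS_W$ with trivial action. Its cyclotomic Frobenius is the Witt vector Frobenius followed by $\bS_W\to\bS_W^{tC_p}$; cf.\ \cite[Proposition~2.10]{LW22}.
\item[(I5)] For $r>0$ we have $\K_{2r}(\F_q)=0$ and $\K_{2r-1}(\F_q)=\Z/(q^r-1)$ \cite{Qui72}.
\end{enumerate}

\section{The weight filtration on relative \texorpdfstring{$\TC^-$ and $\TP$}{TC- and TP}}\label{sec:weights}

In this section, $A$ is an $\bE_1$-ring with $\pi_*A=\F[x]$ and $|x|=2m>0$. We express its relative K-groups as the kernel and cokernel of a map of filtered groups.

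\subsection{The graded pieces}

Put $A^w=\tau_{\ge2mw}A$, $T^\bullet=\THH(A^\bullet)$ and $G^w=T^w/T^{w+1}$. Then $T^0=\THH(A)$ and $G^0=\THH(\F)$. The spectrum $T^w$ is $2mw$-connective, being a colimit of tensor products of that connectivity.

Graded spectra whose weight $w$ part is concentrated in degree $2mw$ form the heart of a $t$-structure compatible with the tensor product. An algebra in this heart is determined by its homotopy ring. Hence $\gr A^\bullet=\F\otimes\Sigma^\infty\Pi$, where $\Pi$ is the free pointed monoid on $S^{2m}$. The weight $w\geq1$ part of the cyclic bar construction of $\Pi$ is $S_w=\T_+\wedge_{C_w}(S^{2m})^{\wedge w}$, so
\[G^w=\THH(\F)\otimes S_w.\]
In particular, each homotopy group of $T^w$ is killed by a power of $p$, and $T^w$ is $p$-complete.

\begin{lem}\label{lem:gr}
Let $w\ge1$, let $V$ be a virtual complex representation of $\T$ of complex dimension $j$, and put $i=r-mw-j$. The spectra $(S^V\otimes G^w)^{h\T}$ and $(G^w)^{t\T}$ are odd, and
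\[
\pi_{2r+1}(S^V\otimes G^w)^{h\T}\cong\begin{cases}W/pw&i\ge0,\\ W/w&i<0,\end{cases}
\qquad \pi_{2r+1}(G^w)^{t\T}\cong W/w .
\]
On $\pi_{2r+1}$ the following hold.
\begin{enumerate}
\item The image of $e\colon(S^V\otimes G^w)^{h\T}\to(S^{V+\C}\otimes G^w)^{h\T}$ consists of multiples of $p$ if $i>0$.
\item $\can\colon(G^w)^{h\T}\to(G^w)^{t\T}$ is onto if $mw\ge r$ and bijective if $mw>r$.
\item $\varphi\colon(G^w)^{h\T}\to(G^{pw})^{t\T}$ is bijective if $mw\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
The $C_w$-space $(S^{2m})^{\wedge w}$ is the sphere of a complex representation. The Wirthm\"uller equivalence and the Thom isomorphism for $\Z$ therefore give
\[(S^V\otimes G^w)^{h\T}\simeq\Sigma^{2mw+2j+1}\THH(\F)^{hC_w},\]
and likewise for the Tate construction. The Euler class of $\C^{\otimes w}$ is $wt$, which is not a zero divisor in $\TC^-_*(\F)$. By the Gysin sequence,
\[\pi_*\THH(\F)^{hC_w}=W[\mu,t]/(\mu t-p,\ wt).\]
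In degree $2i$ this is $(W/pw)\mu^i$ for $i\ge0$ and $(W/w)t^{-i}$ for $i<0$. The map $e$ multiplies by $t$, and $\can$ inverts $t$. This proves everything except (3).

The Frobenius of $\THH(\Sigma^\infty\Pi)$ is induced by the inclusions $S_w\simeq S_{pw}^{C_p}\subset S_{pw}$ \cite[\S IV.3]{NS18}. Their cofibers are finite free $C_p$-complexes, which the Tate construction kills. Thus $G^w\to(G^{pw})^{tC_p}$ is the map
\[\varphi_p\otimes\mathrm{id}\colon\THH(\F)\otimes S_w\longrightarrow\THH(\F)^{tC_p}\otimes S_w.\]
The fiber $\Phi$ of $\varphi_p$ has homotopy in degrees $\le-2$ by (I3). So the fiber of $\varphi$, which is $\Sigma(\Phi\otimes(S^{2m})^{\wedge w})^{hC_w}$, has homotopy in degrees $<2mw$. This gives (3).
\end{proof}

\subsection{A complex with two terms}

For $w\ge1$, put
\[M_r^w=\pi_{2r+1}(T^w)^{h\T},\qquad P^w_r=\pi_{2r+1}(T^w)^{t\T},\qquad M_r=M_r^1,\qquad P_r=P_r^1.\]

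\begin{prop}\label{prop:complex}
For $w\geq1$, the spectra $(S^V\otimes T^w)^{h\T}$ and $(T^w)^{t\T}$ are odd. The groups $M_r^w$ and $P_r^w$ form complete filtrations of $M_r$ and $P_r$, with the graded pieces of Lemma~\ref{lem:gr}. There is an exact sequence
\begin{equation}\label{eq:complex}
0\to\pi_{2r+1}\Krel(A)\to M_r\xrightarrow{\varphi-\can}P_r\to\pi_{2r}\Krel(A)\to0.
\end{equation}
Moreover:
\begin{enumerate}
\item $\varphi-\can\colon M_r^w\to P_r^w$ is onto if $mw\ge r$ and bijective if $mw>r$.
\item $P_r^{pw+1}=P_r^{pw+p}$, and $\varphi\colon M_r/M_r^{w+1}\to P_r/P_r^{pw+1}$ is bijective if $mw\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:gr}, the spectra $(S^V\otimes T^w/T^b)^{h\T}$ and $(T^w/T^b)^{t\T}$ are odd, and the transition maps in $b$ are onto on homotopy groups. The connectivity of $T^b$ tends to infinity, so both constructions commute with the limit over $b$. This proves the first two assertions, and \eqref{eq:complex} follows from (I1).

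Since $\varphi(M_r^w)\subset P_r^{pw}\subset P_r^{w+1}$, the associated graded of $\varphi-\can$ is $-\can$. So (1) follows from Lemma~\ref{lem:gr}(2) and completeness. The graded pieces of $P_r$ vanish in weights prime to $p$, so (2) follows from Lemma~\ref{lem:gr}(3) by induction on $w$.
\end{proof}

\section{Finite and algebraically closed coefficient fields}\label{sec:card}

We now deduce Theorems~\ref{thmA} and~\ref{thmB}. The only further ingredient is a form of Lang's theorem.

\begin{lem}\label{lem:lang}
Let $\F$ be algebraically closed and let $M,P$ be $W$-modules of finite length. Let $\varphi\colon M\to P$ be onto and Frobenius semilinear, and let $c\colon M\to P$ be linear. Then $\varphi-c$ is onto. If $M$ has greater length than $P$, then the kernel of $\varphi-c$ has the cardinality of $\F$.
\end{lem}

\begin{proof}
Since a power of $p$ kills $P$, surjectivity can be checked modulo $p$. Choose $z_1,\dots,z_d\in M$ such that the $\varphi(z_i)$ form a basis of $P/p$. In this basis, $(\varphi-c)(\sum a_iz_i)$ has coordinates $a_i^p-\ell_i(a)$, where the $\ell_i$ are linear forms. This defines a finite morphism $\mathbb{A}^d\to\mathbb{A}^d$, because the monomials with all exponents less than $p$ generate the source coordinate ring as a module over the target. Its image is closed of dimension $d$, so it is onto.

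Write $M$ and $P$ as sums of modules $W/p^a$. In Witt coordinates, $\varphi-c$ is a polynomial map between affine spaces whose dimensions are the two lengths. Under the last hypothesis, its fiber through the origin has positive dimension, and so has $|\F|$ points.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
If $r<m$, then both K-groups in \eqref{eq:complex} vanish by Proposition~\ref{prop:complex}(1). Otherwise put $N=\lfloor r/m\rfloor\geq1$. By the same statement, they are the kernel and cokernel of
\[\varphi-\can\colon M_r/M_r^{N+1}\longrightarrow P_r/P_r^{N+1}.\]
The source has graded pieces $W/pw$ and the target has graded pieces $W/w$, for $1\le w\le N$. Over $\F_q$ both groups are finite and the ratio of their orders is $q^N$. This proves Theorem~\ref{thmB}.

In Theorem~\ref{thmA}, $A^\bullet$ is a filtered $\bS_W$-algebra. By (I4), source and target are $W$-modules, $\can$ is linear and $\varphi$ is semilinear. Their lengths are finite and differ by $N$, and $\varphi$ is onto by Proposition~\ref{prop:complex}(2). Now apply Lemma~\ref{lem:lang}.
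\end{proof}

\section{Operators on odd spectra}\label{sec:operators}

This section sets up a Nakayama argument for the cokernel in \eqref{eq:complex}. We work $p$-locally and write $v_0=p$.

\subsection{The operators}

For an odd spectrum $Z$, let $J_i\subset\pi_*Z$ be the subgroup generated by the classes $h_*(v_j)$, where $j<i$ and $h\colon\Sigma^s\BP\to Z$ is any map with $s$ odd. Let $J_\infty$ be the union of the $J_i$. Precomposing $h$ with multiplications shows that $J_i$ contains the image under $h_*$ of the ideal $(v_0,\dots,v_{i-1})$. Since $\BP$ has even cells, every $z\in\pi_*Z$ has the form $h_*(1)$. In particular $J_1=p\,\pi_*Z$.

\begin{lem}\label{lem:operators}
The rule $h_*(1)\mapsto h_*(v_i)$ defines an endomorphism $v_i$ of $\pi_*Z/J_i$ with cokernel $\pi_*Z/J_{i+1}$. It is natural for all maps of odd spectra.
\end{lem}

\begin{proof}
Suppose $h_*(1)=0$. Then $h$ factors through $\Sigma^s(\BP/\bS)$, and hence through $\Sigma^s\BP\otimes(\BP/\bS)$, which is a sum of odd suspensions of $\BP$. In this sum $v_i$ maps to the class of $\eta_R(v_i)$ in $\BP_*\BP/\BP_*$. We have $\eta_R(v_i)\equiv v_i$ modulo $(v_0,\dots,v_{i-1})$ \cite[\S4.3]{Rav86}, so $h_*(v_i)\in J_i$. Thus the rule gives a homomorphism $\pi_*Z\to\pi_*Z/J_i$. It sends $h_*(v_j)$ to $h_*(v_jv_i)$, so it kills $J_i$. The remaining claims are immediate from the definitions.
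\end{proof}

\subsection{Two vanishing lemmas}

Let $A$ be as in Section~\ref{sec:weights}, and put $M_r^w(j)=\pi_{2r+1}(S^{j\C}\otimes T^w)^{h\T}$ for $j\in\Z$. For fixed $j$ these groups form a filtration, as before. There are maps $\can\colon M_r^w(j)\to P_r$ with $\can\circ e=\can$.

\begin{lem}\label{lem:can}
If $1\le a\le b$ and $r-j>mb+b-a$, then $\can\,M_r^a(j)\subset pP_r+P_r^{b+1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gr}(1), we have $eM_r^w(l)\subset pM_r^w(l+1)+M_r^{w+1}(l+1)$ whenever $r>mw+l$. Apply this in turn to $(w,l)=(a,j),(a+1,j+1),\dots,(b,j+b-a)$.
\end{proof}

\begin{lem}\label{lem:pseries}
For every $b\geq1$, the kernel of $P_r\to\pi_{2r+1}(T^1)^{tC_p}$ is contained in $J_\infty+P_r^{b+1}$.
\end{lem}

\begin{proof}
Put $s=2r+1$ and $U=\C^{\otimes p}$. By the cofiber sequence $(\T/C_p)_+\to S^0\to S^U$, a class $z$ in the kernel comes from $(S^{-U}\otimes T^1)^{t\T}$. Since $T^1$ is bounded below, it comes from $(S^{j\C-U}\otimes T^1)^{h\T}$ for large $j$. This spectrum is odd, so the lifted class extends over $\Sigma^s\BP$. By adjunction we obtain a $\T$-map $\Sigma^sS^U\otimes\BP\to S^{j\C}\otimes T^1$, where $\T$ acts trivially on $\BP$. Consider the composite
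\[Z=(\Sigma^sS^U\otimes\BP)^{h\T}\longrightarrow(S^{j\C}\otimes T^1)^{h\T}\xrightarrow{\can}(T^1)^{t\T}.\]
The Thom isomorphism identifies $\pi_*Z$ with a shift of $\BP_*[[t]]$, and $z$ is the image of the Euler class $[p](t)$ of $U$.

The coefficients of $[p](t)$ lie in $(v_0,v_1,\dots)$. So for any $l$ we can write $[p](t)=\sum v_if_i+t^lf$ with a finite sum. Since $Z$ is a $\BP$-module, each $v_if_i$ maps into $J_\infty$. The class $t^lf$ maps into $\can\,M_r^1(j-l)$. By Lemma~\ref{lem:can}, this lies in $pP_r+P_r^{b+1}$ for large $l$.
\end{proof}

\section{On the even K-groups of Morava K-theory}\label{sec:morava}

From now on $\F=\F_q$ and $A=\bS_W\otimes k(n)$, so that
\[m=p^n-1,\qquad D=p^{n+1}-1=pm+p-1,\qquad D+m\le2pm,\qquad 2D\le 3pm.\]
Write $I_r=(\varphi-\can)M_r$ and $Q_r=P_r/I_r=\pi_{2r}\Krel(A)$.

\subsection{Background}

Let $B=\THH(A;\F)=\F\otimes_{\F_p}\THH(k(n);\F_p)$. We need three more known facts.
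\begin{enumerate}
\item[(I6)] The ring $k(n)$ admits an $\bE_1$-$\MU$-algebra structure in which $v_n\in\BP_*\subset\pi_*\MU_{(p)}$ maps to a polynomial generator. See \cite[Appendix~A]{AKHW24}, which builds on \cite{Ang11}.
\item[(I7)] Additively, $\pi_*B=\F[\mu]/(\mu^{p^n})\otimes\F[\mu^{p^{n+1}}]\otimes\Lambda(\lambda_{n+1})$. Here $\lambda_{n+1}$ is the image of the exterior generator of degree $2D+1$ of $\THH_*(\MU;\F_p)$ \cite[\S2.2]{AKHW24}.
\item[(I8)] If $\tau\in H_{2p^i-1}(\F_p)$ is indecomposable in the dual Steenrod algebra, then the action map $H_*\THH(\F_p)\to\THH_*(\F_p)$ sends $\sigma\tau$ to a nonzero multiple of $\mu^{p^i}$. This is part of B\"okstedt's calculation; see \cite[\S5]{AnR05}.
\end{enumerate}
By (I7), $\pi_*B$ vanishes in odd degrees below $2D+1$, and
\begin{equation}\label{eq:gaps}
\pi_{2j-1}B=\pi_{2j}B=0\quad\text{for } j=2p^{n+1}-p^i,\ 0\le i\le n.
\end{equation}

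Filter $\MU$ by $\tau_{\ge2mw}\MU$. Then $A^\bullet$ is a filtered $\MU$-algebra and $T^\bullet$ is a filtered $\MU$-module. By the $t$-structure argument of Section~\ref{sec:weights}, $\gr\,\MU$ acts on $G^*$ through the map of commutative rings $\gr\,\MU\to\F[x]$. The cofiber of $v_n\colon\Sigma^{2m}A^{\bullet-1}\to A^\bullet$ is the bimodule $\F$ in weight zero. With the convention $T^{-1}=T^0$, this gives cofiber sequences
\begin{equation}\label{eq:vn}
\Sigma^{2m}T^{w-1}\xrightarrow{v_n}T^w\longrightarrow B^w,\qquad B^\bullet=\THH(A^\bullet;\F),\quad B^0=B.
\end{equation}
The filtration $B^\bullet$ is complete, with graded homotopy $\THH_*(\F[x];\F)=\F[\mu]\otimes\Lambda(dx)$. So $B^w=0$ for $w\geq2$, and $G^1\to B^1$ is an isomorphism on odd homotopy, which is $\F[\mu]\,dx$.

By \eqref{eq:gysin} and Lemma~\ref{lem:gr}, $M_r/M_r^2\to\pi_{2r+1}G^1$ is a surjection between groups of the same order. Also $\TC^-_*(\F)\to\THH_*(\F)$ is onto. Writing $\partial\colon\TC^-_{2r+2}(\F)\to M_r$ for the boundary map, we obtain
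\begin{equation}\label{eq:weightone}
M_r/(M_r^2+\im\partial)\cong\pi_{2r+1}B.
\end{equation}

\subsection{Vanishing}

\begin{lem}\label{lem:generate}
If $r\ne D$, then $P_r=I_r+P_r^{p+1}$ and $P_r=I_r+J_\infty$.
\end{lem}

\begin{proof}
We may assume $r\ge m$, since otherwise $P_r=I_r$. By Proposition~\ref{prop:complex}, with $N=\lfloor r/m\rfloor$,
\[P_r=\varphi M_r+P_r^{p+1},\qquad P_r^{p+1}\subset\varphi M_r^2+P_r^{N+1},\qquad P_r^{N+1}\subset I_r.\]
Note that $pP_r\subset P_r^{p+1}$, because $P_r/P_r^{p+1}\cong W/p$.

If $r>D$, then $\can\,M_r\subset P_r^{p+1}$ by Lemma~\ref{lem:can} with $a=1$, $b=p$ and $j=0$. This gives the first equality. If $r<D$, then $M_r=M_r^2+\im\partial$ by \eqref{eq:weightone}, so $P_r=P_r^{p+1}+\partial\,\TP_{2r+2}(\F)$. The map $\varphi-\can\colon\TC^-_{2r+2}(\F)\to\TP_{2r+2}(\F)$ is onto, since $\varphi$ is bijective and $\can$ is divisible by $p$. So the first equality holds in this case too.

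For the second equality, it suffices to show that $\varphi(z)\in J_\infty+P_r^{N+1}$ for $z\in M_r^2$. Since $B^2=0$, the class underlying $z$ is $v_ny$ for some $y\in\pi_*T^1$. The map $\Sigma^{|y|}\BP\to T^1$ given by multiplication on $y$ lifts to a map $h$ into $(T^1)^{h\T}$, because the fiber in \eqref{eq:gysin} is odd. Then $z-h_*(v_n)$ vanishes in $\pi_*T^1$, so its image under $\varphi$ vanishes in $\pi_*(T^1)^{tC_p}$. Since $\varphi h_*(v_n)\in J_\infty$, Lemma~\ref{lem:pseries} finishes the proof.
\end{proof}

\begin{prop}\label{prop:vanish}
If $Q_r\ne0$, then $p-1\mid r$, and either $r=D$ or $r\ge2D$. The group $Q_{2D}$ is a quotient of $W/2p$, and $Q_{2D}/p$ is a quotient of $Q_D$.
\end{prop}

\begin{proof}
For $r\ne D$, the group $P_r^{p+1}=P_r^{2p}$ maps onto $Q_r$ by Lemma~\ref{lem:generate}. Hence Proposition~\ref{prop:complex}(1) gives $Q_r=0$ for $D<r\le2pm$. It also shows that $Q_{2D}$ is a quotient of $P_{2D}^{2p}/P_{2D}^{3p}\cong W/2p$.

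Put $Q^{(i)}_r=P_r/(I_r+J_i)$. By Lemma~\ref{lem:operators}, $Q^{(1)}_*=Q_*/p$, and $v_i$ acts on $Q_*^{(i)}$ with cokernel $Q_*^{(i+1)}$. By Lemma~\ref{lem:generate}, $Q_r^{(\infty)}=0$ for $r\neq D$. Consequently, if $r\ne D$ and the finite $p$-group $Q_r$ is nonzero, then $Q_{r-(p^i-1)}\ne0$ for some $i\ge1$.

We repeat this step. Since $Q_*$ vanishes in negative degrees, we must arrive at $D$. So $p-1\mid r$, and $Q_{D+p^i-1}\ne0$ for some $i\geq1$ with $D+p^i-1\le r$. For $i\le n$ we have $D+p^i-1\le2pm$, and this group is zero. Thus $i>n$ and $r\ge2D$.

Finally, for $i\ge1$ the group $Q_{2D-(p^i-1)}$ vanishes unless $i=n+1$. So $Q_{2D}/p=Q_{2D}^{(n+1)}=v_{n+1}Q_D^{(n+1)}$.
\end{proof}

\subsection{Nonvanishing}

We show that $Q_D$ and $Q_{2D}$ are nonzero. In each case, vanishing would let us extend a map over one more layer of cells, and the resulting K-theory class would contradict the next lemma.

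\begin{lem}\label{lem:detect}
Let $r=wD$ with $w\ge1$. Then $\varphi-\can$ induces a map
\[M_r/(pM_r+M_r^{w+1})\longrightarrow P_r/(pP_r+P_r^{pw+1})\]
between finite groups of the same order. If $Q_r=0$, then $\pi_{2r+1}\Krel(A)\subset pM_r+M_r^{w+1}$.
\end{lem}

\begin{proof}
The map $\can$ descends to these quotients by Lemma~\ref{lem:can} with $a=w+1$, $b=pw$ and $j=0$. The map $\varphi$ induces a bijection between them by Proposition~\ref{prop:complex}(2). If $Q_r=0$, then the map induced by $\varphi-\can$ is onto, hence injective.
\end{proof}

Let $Y$ be the suspension spectrum of $\Sigma\CP^\infty$, and let $\beta$ generate $H_{2D+1}Y$. The first step in the next proof is a case of a result of B\"okstedt and Waldhausen \cite{BW87}; we give a direct argument.

\begin{lem}\label{lem:cp}
There is a map $f\colon Y\to\Krel(A)$ such that the trace of $f_*\beta$ is nonzero in $H_*B$.
\end{lem}

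\begin{proof}
In this proof K-theory is $p$-completed. The family of spectra $S^{\C-2}$ over $B\T=\CP^\infty$ has a class in $\K(\bS)^0(B\T)$, and we claim that this class is $1$. As a pointed $C_{p^j}$-space, $S^\C$ has one fixed $0$-cell, one free $1$-cell and one free $2$-cell. By additivity, the class restricts to $1$ over $BC_{p^j}$. The map $\operatorname{colim}_jBC_{p^j}\to B\T$ is a mod $p$ equivalence. There is no $\lim^1$ term, since $\K(\bS)$ has finite type \cite{Dwy80} and so the groups $\K(\bS)^{-1}(BC_{p^j})$ are profinite. This proves the claim.

Fix a homotopy from this class to $1$. A Thom class $\theta$ for an $\bE_1$-ring $R$ trivializes $R\otimes S^{\C-2}$, and so gives a second such homotopy in $\K(R)$. The difference is a class $c(R,\theta)\in\K(R)^{-1}(\CP^\infty)$, natural in $(R,\theta)$. Multiplying $\theta$ by a unit $u$ changes $c(R,\theta)$ by $\pm[u]$.

Take $R=\F_p\otimes\MU$, so that $\pi_*R=\F_p[b_1,b_2,\dots]$. The Thom classes of $\MU$ and $\F_p$ differ by the unit $u=1+\sum b_iy^i$, where $y$ generates $H^2(\CP^\infty)$. The class $c(\F_p)$ is zero by (I5). So $c(\MU)$ maps to $\pm[u]$ in $\K(R)^{-1}(\CP^\infty)$. The trace of $[u]$ is the Hochschild cycle $u^{-1}\otimes u$. In the bar construction $\F_p\otimes_R\F_p=\THH(\MU;\F_p)$ it becomes $\sum[b_i]y^i$, and the classes $[b_i]$ are the exterior generators.

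By (I7), the composite of $c(\MU)\colon Y\to\K(\MU)$ with $\K(\MU)\to\K(A)\to B$ is therefore nonzero on $\beta$. The map $Y\to\K(A)$ lifts to $\Krel(A)$, again by (I5).
\end{proof}

\begin{prop}\label{prop:D}
We have $Q_D\cong\Z/p$, and some class $\lambda\in\pi_{2D+1}\Krel(A)$ does not lie in $M_D^2$.
\end{prop}

\begin{proof}
The class $\beta$ is primitive for the coaction of the dual Steenrod algebra. Indeed, if $i=D-p^j(p-1)\geq0$, then the $j$th $p$-adic digit of $i$ is zero, so $\mathcal{P}^{p^j}y^i=\binom{i}{p^j}y^D=0$. Hence a lift of $\beta$ to $\pi_{2D+1}(\BP\otimes Y)$ has Hurewicz image $1\otimes\beta$.

Suppose $Q_D=0$. Then $Q_r=0$ for all $r\le D$ by Proposition~\ref{prop:vanish}. The relative cells of $Y\to\BP\otimes Y$ have odd dimension, so $f$ extends over those of dimension at most $2D+1$. The lift of $\beta$ then gives a class in $\pi_{2D+1}\Krel(A)$ with Hurewicz image $f_*\beta$. This class is nonzero in $\pi_*B$ by Lemma~\ref{lem:cp}, so it does not lie in $pM_D+M_D^2$. This contradicts Lemma~\ref{lem:detect}.

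By Proposition~\ref{prop:complex}, $P_D^{p+1}=(\varphi-\can)M_D^{2p}$. So $Q_D$ is the cokernel of the map $M_D/M_D^2\to P_D/P_D^{p+1}$ of Lemma~\ref{lem:detect}, and every element of its kernel lifts to $\pi_{2D+1}\Krel(A)$. By (I4), this map has the form $a\mapsto c_1a^p-c_2a$ on $\F_q$, with $c_1\ne0$. Its kernel and cokernel have the same order, which is at most $p$. Since $Q_D\neq0$, both have order $p$.
\end{proof}

\begin{prop}\label{prop:2D}
The group $Q_{2D}$ is nonzero.
\end{prop}

\begin{proof}
We will construct a homomorphism $g\colon M_{2D}\to\pi_{4D+3}B$ that kills $pM_{2D}+M_{2D}^3+J_{n+1}$ and is nonzero on $v_{n+1}\lambda$. This suffices. Indeed, if $Q_{2D}=0$, then $Q_r=0$ for $D<r\le2D$, so $\lambda$ extends to a map from the $(4D+1)$-skeleton of $\Sigma^{2D+1}\BP$ to $\Krel(A)$. Then $v_{n+1}\lambda$ has a representative in $\pi_{4D+1}\Krel(A)$, contrary to Lemma~\ref{lem:detect}.

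\emph{Construction of $g$.} Let $E=T^0/T^3$. By \eqref{eq:vn}, the maps
\[\Sigma^{4m}\THH(\F)\xrightarrow{v_n}\Sigma^{2m}(T^0/T^2)\xrightarrow{v_n}E\]
have cofibers $\Sigma^{2m}B$ and $B$, and their composite factors through $G^2$. By \eqref{eq:gaps} for $i=n$ and $i=0$, neither cofiber has homotopy in degree $4D+1$ or $4D+2$. So $\pi_{4D+1}E=0$, and $\pi_{4D+2}E$ comes from $G^2$.

By \eqref{eq:gysin}, the image of $z\in M_{2D}$ in $\pi_*E^{h\T}$ therefore has the form $ez'$, where $z'$ is unique up to classes coming from $G^2$. Let $g(z)\in\pi_{4D+3}B$ be the image of the class in $\pi_{4D+3}E$ underlying $z'$. This is well defined because $B^2=0$. The map $g$ kills $pM_{2D}$, $M_{2D}^3$ and $\im\partial$.

\emph{The map $g$ kills $J_{n+1}$.} Suppose it kills $J_i$, where $0\le i\le n$. We must show that it kills $v_iM_r$ for $r=2D-(p^i-1)$. By \eqref{eq:gaps} and \eqref{eq:weightone}, $M_r=M_r^2+\im\partial$. The spectrum $\Sigma^{-1}\TC^-(\F)$ is odd, so $v_i$ preserves $\im\partial$ by naturality. For $z\in M_r^2$, we can represent $v_iz$ by $h_*(v_i)$, where $h$ maps to $(T^2)^{h\T}$. Now $(G^2)^{h\T}$ is a $\Z$-module, and the integral Hurewicz image of $v_i$ is divisible by $p$. Hence $h_*(v_i)\in pM_{2D}+M_{2D}^3$.

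\emph{The class $g(v_{n+1}\lambda)$ is nonzero.} Put $s=2D+1$ and $X=T^1/T^3$. Multiplication on $\lambda$ gives a map $\Sigma^s\BP\to T^1$. Lift it to $h\colon\Sigma^s\BP\to(T^1)^{h\T}$ with $h_*(1)=\lambda$, as in Lemma~\ref{lem:generate}. Since the module structure is filtered, the composite $\Sigma^s\BP\to X$ factors through $\Sigma^s\tau_{<4m}\BP$. As $2D\ge4m$, it extends to a map $\bar h\colon\Sigma^sL\to X$, where $L$ is the cofiber of $v_{n+1}\colon S^{2D}\to\BP$. The projection of $\bar h$ to $G^1$ is
\[\Sigma^sL\longrightarrow\Sigma^s\F_p\longrightarrow\Sigma^s\THH(\F_p)\xrightarrow{\ \cdot\lambda\ }G^1.\]
The last map is equivariant, because $\lambda$ lifts to homotopy fixed points. The first map sends the homology class $\kappa$ of the new cell of $L$ to some $\tau\in H_{2D+1}(\F_p)$. This class is indecomposable, because $v_{n+1}$ is detected by the Milnor primitive of degree $2D+1$.

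Complete $h$ and $\bar h$ to a map from the cofiber sequence $S^{s+2D}\to\Sigma^s\BP\to\Sigma^sL$ to the sequence \eqref{eq:gysin} for $X$. We obtain $h_*(v_{n+1})=ez'$ in $\pi_*X^{h\T}$, where the class underlying $z'$ has Hurewicz image $\pm\sigma\bar h_*\kappa$. In $H_*G^1$ this is $\pm(\sigma\tau)\lambda$. By (I8), $z'$ maps to a nonzero multiple of $\mu^{p^{n+1}}\lambda$ in $\pi_{4D+3}G^1$. This is nonzero, because $\lambda$ is nonzero in $\F[\mu]\,dx$. Finally, $\pi_{4D+3}G^1\to\pi_{4D+3}B$ is a surjection of one-dimensional $\F$-vector spaces by (I7), so $g(v_{n+1}\lambda)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

By Theorem~\ref{thmB} and Proposition~\ref{prop:complex}(1), the homotopy groups of $\Krel(A)$ are finite $p$-groups and vanish in degrees $\le2m$. By (I5), the positive K-groups of $\F_q$ have order prime to $p$. So the long exact sequence of $\Krel(A)\to\K(A)\to\K(\F_q)$ breaks into short exact sequences. This gives $\K_0(A)=\Z$ and $\K_{2r}(A)=Q_r$ for $r>0$, as well as
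\[|\K_{2r+1}(A)|=(q^{r+1}-1)\,q^{\lfloor r/m\rfloor}\,|Q_r|\qquad(r\ge0).\]
Part (1) follows from Proposition~\ref{prop:vanish}, and part (2) from Proposition~\ref{prop:D}. By the same two propositions, $Q_{2D}$ is cyclic and killed by $2p$. It is nonzero by Proposition~\ref{prop:2D}, which proves (3).\qed

\end{document}
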